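# Linearized uniqueness for the periodic Westervelt equation: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Rainer and Kaltenbacher [RK, Theorem 3.1] asserts that three time-periodic experiments determine, at the linearized level, the three coefficients of the Westervelt equation. This theorem cannot be proved as stated, because it is false for the example given in [RK]. We give a counterexample and a short proof of a corrected theorem. Two experiments with time profiles $\psi$ and $2\psi$ give uniqueness if and only if, for each of $\psi$ and $\psi^2$, the sum of $m^{-1/2}$ over the harmonics $m$ present diverges. We also show that the original hypotheses suffice if the waves start from rest instead of being periodic.

## 1. Setting and results

### The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected $C^{1,1}$ domain. Let $\gamma\in L^\infty(\partial\Omega)$ be positive a.e., and let $A=-\Delta$ with the Robin condition $\partial_nv+\gamma v=0$. The operator $A$ is self-adjoint, with compact resolvent and positive eigenvalues. We give $D(A)$ the graph norm.

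The observation set $\Sigma\subset\partial\Omega$ is either nonempty and relatively open, or discrete. In the discrete case we make the structural assumption of [RK]:

**(O)** No eigenfunction of $A$ vanishes identically on $\Sigma$.

For open $\Sigma$, (O) is automatic (see §3).

Fix constants $s,b>0$. As in [RK], linearize the expression $(bu-\eta u^2)_{tt}-s\Delta u-\Delta u_t$ at the coefficients $(s,b,0)$ and the real reference states $\phi(x)\psi_j(t)$, $j=1,2,3$, where:

- $\phi$ lies in $H^2(\Omega)$ or in $D(A)$, and $\phi\ne0$, $\Delta\phi\neq0$ a.e.;
- $\psi_j\in H^2_{\rm loc}(\mathbb R)$ has period $T_j=2\pi/\omega_j$;
- $\psi_3=2\psi_1$ and $T_3=T_1$.

For perturbations $ds,db,d\eta\in L^\infty(\Omega)$, define the $L^2$ functions
$$f=ds\,\Delta\phi,\qquad g=-db\,\phi,\qquad h=d\eta\,\phi^2 .$$
The kernel of the linearized operator consists of the tuples $(ds,db,d\eta,u_1,u_2,u_3)$ in which $u_j$ is $T_j$-periodic and
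$$b u_j''+sAu_j+Au_j'=\psi_jf+\psi_j''g+(\psi_j^2)''h,\qquad u_j|_\Sigma=0. \tag{1}$$
We say that *uniqueness holds* if this kernel is zero.

We take $u_j$ locally in $H^2_t(L^2(\Omega))\cap L^2_t(D(A))$, which includes the solutions considered in [RK]. The equation, read in distributions, shows that $Au_j$ is locally in $H^1_t(L^2(\Omega))$. It therefore holds in $L^2(\Omega)$ for a.e. $t$.

### The claim in [RK]

Define the entire functions
$$(\mathcal A_{j,s},\mathcal A_{j,b},\mathcal A_{j,\eta})(z)=\frac2{T_j}\int_0^{T_j}\big(\psi_j,\psi_j'',(\psi_j^2)''\big)e^{-zt}\,dt,$$
$$c_j(z)=\frac2{T_j}(1-e^{-zT_j}),\qquad \mathcal B_j(z)=-c_j(z)\big(\psi_j'(0)+z\psi_j(0)\big).$$
For each eigenvalue $\lambda$ of $A$, [RK] selects a root $p$ of $bp^2+\lambda p+s\lambda=0$. Necessarily $\operatorname{Re}p<0$. Theorem 3.1 of [RK] claims that uniqueness holds if $T_1\ne T_2$ and, at each selected root,
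$$\mathcal A_{1,s}(p)\ne\frac{\mathcal B_1(p)}{\mathcal B_2(p)}\,\mathcal A_{2,s}(p),\qquad \mathcal A_{1,\eta}(p)\neq0. \tag{P}$$

### What is new

**Theorem 1 (the claim is false).** Let $\phi$ be an eigenfunction of $A$, let $T_1\ne T_2$ and $a\ge0$, and let $\psi_j=a+\cos\omega_jt$ for $j=1,2$. Then (P) holds, but the kernel is infinite-dimensional, even for $\Sigma=\partial\Omega$. It contains elements in which any prescribed one of $ds,db,d\eta$ is nonzero and the other two vanish.

These profiles are the ones proposed in the remark following [RK, Theorem 3.1].

For a real function $\theta$ of period $T=2\pi/\omega$ and for $\xi\in\omega\mathbb Z$, put $\hat\theta(\xi)=T^{-1}\int_0^T\theta e^{-i\xi t}dt$. Call $\theta$ **rich** if
$$\sum_{\xi>0,\ \hat\theta(\xi)\ne0}\xi^{-1/2}=\infty .$$

**Theorem 2 (corrected theorem).**

(a) If $\psi_1$ and $\psi_1^2$ are rich, then uniqueness holds. Neither (P) nor the experiment $j=2$ is needed.

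(b) Consider any finite family of periodic profiles $\psi_j$. If no $\psi_j$ is rich, or if no $\psi_j^2$ is rich, then the kernel is infinite-dimensional, even for $\Sigma=\partial\Omega$.

In particular, the two experiments $\psi,2\psi$ give uniqueness if and only if $\psi$ and $\psi^2$ are both rich.

Part (a) gives the full conclusion of [RK, Theorem 3.1], for the same domains, coefficients and observation sets. Only the hypothesis on the time profiles changes.

Alternatively, one can keep the hypotheses of [RK] and change the experiment.

**Theorem 3 (waves started from rest).** Assume (P). Suppose that (1) holds for $t>0$, with $u_j(0)=u_j'(0)=0$ in place of the periodicity of $u_j$. Then $ds=db=d\eta=0$ and all $u_j=0$.

### Earlier work and credit

Kaltenbacher and Rundell [KR] study linearized uniqueness for $\eta$ alone from higher harmonics. Kaltenbacher [K] treats two coefficients of the related Jordan–Moore–Gibson–Thompson equation, assuming that all harmonics of $\psi$ and $\psi^2$ are nonzero. Acosta and Palacios [AP] determine all three Westervelt coefficients from two harmonics, but they use a whole boundary map. I know of no proof or correction of the three-experiment claim other than the argument in [RK].

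The use of two amplitudes, and of residues to separate eigenspaces, comes from [K, RK]. The counterexample adapts a known construction of sources that do not radiate at finitely many frequencies [ACTV, §3]. We use Blaschke's condition as in the classical proof of the Müntz–Szász theorem [R, Chapter 15]. Part (b) uses infinite convolutions as in the Denjoy–Carleman theorem [H, §1.3].

No result of [RK], [KR] or [K] is assumed. The proof of Theorem 2(a) consists of one lemma and a subtraction. It dispenses with the second period, the interpolants $\mathcal A_{j,q}$, the $3\times3$ determinant, and the conditions to be checked at every eigenvalue.

## 2. Proof of Theorem 1

**The hypotheses hold.** The eigenfunction $\phi$ is real-analytic in $\Omega$, so $\phi$ and $\Delta\phi=-\lambda\phi$ are nonzero a.e.

Let $\operatorname{Re}z<0$, so that $c_j(z)\neq0$. We have $(\psi_1^2)''=-2\omega_1^2(a\cos\omega_1t+\cos2\omega_1t)$. Direct integration gives
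$$\mathcal A_{j,s}=c_j\Big(\frac az+\frac z{z^2+\omega_j^2}\Big),\qquad \mathcal B_j=-c_j(1+a)z\qquad(j=1,2),$$
$$\mathcal A_{1,\eta}=-2\omega_1^2c_1z\,\frac{(a+1)z^2+(4a+1)\omega_1^2}{(z^2+\omega_1^2)(z^2+4\omega_1^2)}.$$
Since $\omega_1\ne\omega_2$, we have $\mathcal A_{1,s}/\mathcal B_1\ne\mathcal A_{2,s}/\mathcal B_2$. The last numerator has only imaginary roots, so $\mathcal A_{1,\eta}\ne0$. Thus (P) holds throughout the open left half-plane.

**The kernel is nontrivial.** Put
$$L(z)=bz^2-(s+z)\Delta,\qquad F=\{0,\pm\omega_1,\pm2\omega_1,\pm\omega_2,\pm2\omega_2\}.$$
Choose a ball $B\Subset\Omega$ on whose closure $\phi\ne0$, and a real nonzero $\chi\in C_c^\infty(B)$. Define
$$q=\prod_{\zeta\in F}L(i\zeta)\,\chi,\qquad v_\xi=\prod_{\zeta\in F\setminus\{\xi\}}L(i\zeta)\,\chi\quad(\xi\in F).$$
All these functions lie in $C_c^\infty(B)$. The operators commute, so $L(i\xi)v_\xi=q$. Since $F=-F$, the function $q$ is real and $v_{-\xi}=\overline{v_\xi}$. Also $q\neq0$, because its Fourier transform is a nonzero polynomial times that of $\chi$.

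For a real periodic function $\theta=\sum_{\xi\in F}\theta_\xi e^{i\xi t}$, set
$$V[\theta]=\sum_{\xi\in F}\theta_\xi e^{i\xi t}v_\xi .$$
This function is real and smooth, has the same period as $\theta$, and solves $L(\partial_t)V[\theta]=\theta q$. It vanishes near $\partial\Omega$, so it satisfies the Robin condition and has zero trace.

Each row below therefore solves (1) for $j=1,2,3$.

| $ds$ | $db$ | $d\eta$ | $u_j$ |
|---|---|---|---|
| $q/\Delta\phi$ | $0$ | $0$ | $V[\psi_j]$ |
| $0$ | $-q/\phi$ | $0$ | $V[\psi_j'']$ |
| $0$ | $0$ | $q/\phi^2$ | $V[(\psi_j^2)'']$ |

Disjoint balls give infinitely many linearly independent solutions. ∎

**The error in [RK].** The argument there continues an identity analytically in $1/z$ from the points $1/(im\omega)$, which accumulate at $0$. The identity theorem requires holomorphy at the accumulation point, and that is not available. For instance, $1-e^{-zT}$ vanishes at every $z=im\omega$ without vanishing identically.

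The convergence proof for the frozen Newton method in [RK] takes this uniqueness claim as an input. We make no further assertion about that method.

## 3. Proof of Theorem 2(a)

### Standard facts

*Observations.* The condition $v|_\Sigma=0$ means that $\ell(v)=0$ for a family of bounded functionals $\ell$ on $D(A)$. For open $\Sigma$, take $\ell(v)=\int_\Sigma v\kappa\,dS$ with $\kappa\in L^2(\Sigma)$. For discrete $\Sigma$, take point evaluations.

Point evaluations are bounded for the following reason. On a bounded Lipschitz domain with bounded Robin coefficient, weak solutions with right side in $L^r$, $r>d/2$, are continuous up to the boundary [N]. Taking $r=2$ and using the closed graph theorem gives $D(A)\hookrightarrow C(\overline\Omega)$.

*Property (O) for open $\Sigma$.* Suppose $Av=\lambda v$ and $v|_\Sigma=0$. Take a ball $B$ centred on $\Sigma$ with $B\cap\partial\Omega\subset\Sigma$, and extend $v$ by zero to $\Omega\cup B$. Both the trace and the Robin boundary term vanish on $B\cap\partial\Omega$, so the extension is a weak solution of $-\Delta v=\lambda v$. It is therefore real-analytic. It vanishes on the nonempty open set $B\setminus\overline\Omega$, so $v=0$.

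*Resolvents.* For $f\in L^2(\Omega)$ and an observation $\ell$, put
$$G_f(m)=\ell\big((A+m)^{-1}f\big).$$
This function is meromorphic in $m\in\mathbb C$. Its residue at $-\lambda$ is $\ell(P_\lambda f)$, where $P_\lambda$ is the eigenprojection. By (O) and completeness of the eigenfunctions,
$$G_f\equiv0\text{ for every }\ell\quad\Longrightarrow\quad f=0. \tag{2}$$

*Blaschke's condition.* Let $R>0$. If a bounded holomorphic function on $\operatorname{Re}w>R$ is not identically zero, then its zeros satisfy $\sum_n(\operatorname{Re}w_n-R)/|w_n|^2<\infty$. This is [R, Theorem 15.23], transferred from the disc by a Möbius map.

### The lemma

Set
$$\mu(z)=\frac{bz^2}{s+z}=bz-bs+\frac{bs^2}{s+z},$$
so that $bz^2+(s+z)A=(s+z)(A+\mu(z))$. For real $\xi$, the operator $A+\mu(i\xi)$ is invertible, because $\mu(0)=0$ and $\mu(i\xi)$ is nonreal when $\xi\neq0$.

**Lemma.** Let $f,g\in L^2(\Omega)$, and let $\Lambda\subset\{\omega,2\omega,\dots\}$ satisfy $\sum_{\xi\in\Lambda}\xi^{-1/2}=\infty$. Suppose that, for every $\ell$, the function
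$$E(z)=G_f(\mu(z))+z^2G_g(\mu(z))$$
vanishes on $i\Lambda$. Then $f=g=0$.

*Proof.* Let $z=w^2$ with $\operatorname{Re}w>R:=\sqrt{2s}$. For $t\ge0$,
$$|z+t|=|w+i\sqrt t|\,|w-i\sqrt t|\ge2s .$$
Hence, for all $\lambda\ge0$,
$$|\mu(z)+\lambda|\ge b\,|z+\lambda/b|-bs-\frac{bs^2}{|z+s|}\ge\frac{bs}2 .$$
Thus $\|(A+\mu(z))^{-1}\|\le2/(bs)$ on $L^2$. Since $A(A+\mu)^{-1}=I-\mu(A+\mu)^{-1}$ and $|\mu(z)|\le2b|z|$, the norm of this resolvent from $L^2$ to $D(A)$ is $O(|z|)$.

It follows that $w^{-6}E(w^2)$ is bounded and holomorphic on $\operatorname{Re}w>R$. It vanishes at $w=e^{i\pi/4}\sqrt\xi$ for all $\xi\in\Lambda$ with $\xi>4s$. The corresponding terms of Blaschke's sum are asymptotic to $(2\xi)^{-1/2}$, so that sum diverges. Hence $E$ vanishes on an open set. As $E$ is meromorphic on the connected set $\mathbb C\setminus\{-s\}$, it vanishes identically.

Now fix $m>0$. The equation $\mu(z)=m$, that is, $bz^2-mz-ms=0$, has two distinct real roots $z_\pm\ne-s$. Their sum is $m/b\ne0$, so $z_+^2\ne z_-^2$. The two equations
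$$G_f(m)+z_\pm^2G_g(m)=0$$
give $G_f(m)=G_g(m)=0$. Thus $G_f\equiv G_g\equiv0$, and (2) finishes the proof. ∎

### Conclusion

Take the Fourier coefficient of (1), for $j=1$, at a frequency $\xi>0$. With $z=i\xi$,
$$(s+z)(A+\mu(z))\hat u_1(\xi)=\hat\psi_1(\xi)(f+z^2g)+z^2\widehat{\psi_1^2}(\xi)\,h .$$
Apply $(A+\mu(z))^{-1}$ and then $\ell$. Since $\ell(\hat u_1(\xi))=0$,
$$\underbrace{\hat\psi_1(\xi)\,E(z)}_{X}+\underbrace{z^2\,\widehat{\psi_1^2}(\xi)\,G_h(\mu(z))}_{Y}=0. \tag{3}$$
The experiment $\psi_3=2\psi_1$ gives $2X+4Y=0$. Hence $X=Y=0$.

Since $\psi_1$ is rich, the lemma gives $f=g=0$. Since $\psi_1^2$ is rich, the lemma applied to the pair $(h,0)$ gives $h=0$. As $\phi$ and $\Delta\phi$ are nonzero a.e., $ds=db=d\eta=0$. Finally, $(A+\mu(i\xi))\hat u_j(\xi)=0$ at every frequency, including $\xi=0$, so $u_j=0$. ∎

### Consequences

1. **An arbitrarily small change repairs the example of [RK].** Let $a\ge0$, $\varepsilon>0$ and $\psi_1=a+\cos\omega_1t+\varepsilon e^{\cos\omega_1t}$. Expanding the exponential shows that all Fourier coefficients of $\psi_1$ are positive. The same then holds for $\psi_1^2$, so Theorem 2(a) applies.

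2. **One experiment can suffice.** Let $\psi_1=a+\sinh(\cos\omega_1t)$. By its power series, $\psi_1$ contains every odd harmonic and no positive even one, while $\psi_1^2$ contains every positive even harmonic. Equation (3) at the even harmonics gives $h=0$ by the lemma. At the odd harmonics it then gives $f=g=0$.

## 4. Proof of Theorem 2(b)

We replace the finite product of §2 by an infinite one.

If no $\psi_j$ is rich, put $\theta_j=\psi_j''$. Otherwise no $\psi_j^2$ is rich, and we put $\theta_j=(\psi_j^2)''$. Each $\theta_j$ lies in $L^2(0,T_j)$ and has mean zero. Let $\Lambda$ be the set of all frequencies, of either sign, that occur in some $\theta_j$. This set is symmetric and bounded away from $0$, and $\sum_{\xi\in\Lambda}|\xi|^{-1/2}<\infty$.

Write $\mathcal F$ for the spatial Fourier transform, with variable $k\in\mathbb R^d$. The symbol of $L(i\xi)$ is
$$D_\xi(k)=-b\xi^2+(s+i\xi)|k|^2=-b\xi^2p_\xi(k),\qquad p_\xi(k)=1+\frac{|k|^2}{\mu(i\xi)} .$$
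Put $r_\xi=|\mu(i\xi)|^{1/2}$. Since $r_\xi\sim(b|\xi|)^{1/2}$ as $|\xi|\to\infty$, we have $\sum_{\xi\in\Lambda}1/r_\xi<\infty$.

**A damping factor.** The function
$$\rho(k)=\prod_{n=1}^d\Big(\frac{\sin2k_n}{2k_n}\Big)^2$$
is the Fourier transform of a probability density supported in $[-4,4]^d$. For real $y$,
$$(1+y^2)\Big(\frac{\sin2y}{2y}\Big)^2=\frac{\sin^2y}{y^2}\cos^2y+\sin^2y\cos^2y\le1 .$$
Hence $(1+|k|^2)\rho(k)\le1$, and so $|p_\xi(k)\rho(k/r_\xi)|\le1$.

**The source.** Since $\phi$ is continuous and not identically zero, there is a ball $B\Subset\Omega$, of radius $2\varepsilon$ say, on which $|\phi|$ is bounded below by a positive constant. Choose a finite symmetric set $\Lambda_0\subset\Lambda$ with
$$4\sqrt d\sum_{\xi\in\Lambda\setminus\Lambda_0}1/r_\xi<\varepsilon .$$
Take a real smooth $\chi$ with $\int\chi=1$, supported in the concentric ball of radius $\varepsilon$. Define $q$ by
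$$\mathcal Fq(k)=\mathcal F\chi(k)\prod_{\xi\in\Lambda_0}p_\xi(k)\prod_{\xi\in\Lambda\setminus\Lambda_0}p_\xi(k)\rho(k/r_\xi). \tag{4}$$

Each factor of the last product has modulus at most $1$ and equals $1+O(|k|^2/r_\xi^2)$. The partial products in (4) therefore converge pointwise and are dominated by one rapidly decreasing function. Their inverse transforms converge uniformly, together with all derivatives.

A factor $p_\xi$ acts as a differential operator and does not enlarge supports. A factor $\rho(k/r_\xi)$ acts as a convolution and enlarges the radius of the support by at most $4\sqrt d/r_\xi$. So all these inverse transforms, and $q$ itself, are supported in a fixed compact set $K\subset B$. The function $q$ is smooth, it is real because $\Lambda$ and $\Lambda_0$ are symmetric, and $\int q=1$.

**The states.** Delete the single factor $p_\xi$ from (4) and divide by $-b\xi^2$. The same argument gives a smooth function $v_\xi$, supported in $K$, with $L(i\xi)v_\xi=q$ and $v_{-\xi}=\overline{v_\xi}$. Moreover,
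$$b\xi^2=\frac s\xi\operatorname{Im}D_\xi-\operatorname{Re}D_\xi\le\Big(1+\frac s{|\xi|}\Big)|D_\xi| .$$
Since $\mathcal Fv_\xi=\mathcal Fq/D_\xi$, this gives $\xi^2\|v_\xi\|_{H^n}\le C\|q\|_{H^n}$ for every $n$, uniformly in $\xi\in\Lambda$. By Parseval's identity,
$$u_j=\sum_{\xi\in\Lambda\cap\omega_j\mathbb Z}\hat\theta_j(\xi)\,e^{i\xi t}v_\xi$$
converges in $H^2_{\rm per}(0,T_j;H^n(\Omega))$ for every $n$. It is real, is supported in $K$, and solves $L(\partial_t)u_j=\theta_jq$.

Thus (1) holds with $(ds,db,d\eta)=(0,-q/\phi,0)$ in the first case and $(0,0,q/\phi^2)$ in the second. Disjoint balls again give infinitely many independent solutions. ∎

## 5. Proof of Theorem 3

Let $u=u_j$, and let $S$ be the periodic right side of (1). Testing the equation with $u'$ gives
$$\|u'(t)\|\le b^{-1}\int_0^t\|S(\tau)\|\,d\tau. \tag{5}$$
The function $y=bu'+Au$ solves $y'+sy=S+sbu'$ with $y(0)=0$. So $y$, and hence $Au$, grows at most polynomially in $L^2(\Omega)$. The Laplace transform $\tilde u_j(z)$ therefore exists in $D(A)$ for $z>0$, and
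$$c_j(z)(s+z)(A+\mu(z))\tilde u_j(z)=\mathcal A_{j,s}(z)f+\mathcal A_{j,b}(z)g+\mathcal A_{j,\eta}(z)h .$$
Since $\ell(\tilde u_j(z))=0$, the matrix $\mathcal A(z)=(\mathcal A_{j,q}(z))$ annihilates the vector $(G_f,G_g,G_h)(\mu(z))$.

We compute its determinant as in [RK]. Integration by parts gives $\mathcal A_{j,b}=z^2\mathcal A_{j,s}+\mathcal B_j$. Subtracting twice the first row from the third then gives
$$\det\mathcal A=2\mathcal A_{1,\eta}\,(\mathcal A_{1,s}\mathcal B_2-\mathcal A_{2,s}\mathcal B_1).$$
This entire function is not identically zero, by (P) at a single root $p$. It is therefore nonzero on some interval of positive $z$. So $G_f,G_g,G_h$ vanish on an interval, and hence identically. By (2), $f=g=h=0$, so $ds=db=d\eta=0$. By (5), $u_j=0$. ∎
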